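\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arccot}{\operatorname{arccot}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rigidity and strong convergence for the $\beta$-addition of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $\beta>0$, we locate every eigenvalue of the $\beta$-sum of two arbitrary spectra, and we deduce strong convergence to the free convolution.
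\end{abstract}

\maketitle

The spectrum of a sum of two matrices in general position is studied in harmonic analysis, in random matrix theory and in free probability. Let $X$ and $Y$ be independent, uniformly distributed self-adjoint $n\times n$ matrices with prescribed spectra $x$ and $y$, over the real, complex or quaternionic numbers ($\beta=1,2,4$). The law $\mu_{x,y}$ of the spectrum of $X+Y$ is characterized by the product formula
\begin{equation}\label{eq:product}
J(x,\lambda)\,J(y,\lambda)=\big\langle\mu_{x,y},J(\cdot,\lambda)\big\rangle
\end{equation}
for the multivariate Bessel function $J$. In Dunkl theory $J$ exists for every $\beta>0$, and \eqref{eq:product} defines a compactly supported distribution, the \emph{$\beta$-sum} of $x$ and $y$. It is conjectured to be a probability measure, see \cite{Rosler,GM}.

Gorin and Marcus \cite{GM} proved that, for fixed $n$ and $\beta\to\infty$, the $\beta$-sum freezes at the roots $r_1\leqslant\dots\leqslant r_n$ of the finite free convolution \cite{MSS}
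\begin{equation}\label{eq:ffc}
\frac1{n!}\sum_{\sigma\in S_n}\prod_{i=1}^n\big(u-x_i-y_{\sigma(i)}\big).
\end{equation}
They raised the problem of the limit $n\to\infty$ for general $\beta$. At the level of moments it has been answered in \cite{Yao,CX}: if $x$ and $y$ stay bounded and their empirical measures tend to $\mu$ and $\nu$, then the expected moments of the $\beta$-sum tend to those of the free convolution $\mu\boxplus\nu$. For the regime where $\beta n$ stays bounded, see \cite{BCG,Mergny}.

Limits of moments, however, do not see \emph{individual eigenvalues}. For $\beta=2$, Collins and Male \cite{CM} proved strong convergence: no eigenvalue stays away from the support of $\mu\boxplus\nu$, unless $x$ or $y$ has outliers. For general $\beta$, Keating and Xu \cite{KX} reached the edge of the spectrum for sums of Gaussian and Laguerre ensembles. Here we treat all spectra and all $\beta>0$. If $x,y\in[-\frac12,\frac12]^n$, we show that the $j$th eigenvalue $Z_j$ of the $\beta$-sum satisfies
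\[
\EE\,|Z_j-r_j|\leqslant C\beta^{-1/3}\Big(\frac{\log n}{n}\Big)^{1/12}
\]
for every $j$. Moreover the expected number of eigenvalues at distance more than $\delta$ from all the roots of \eqref{eq:ffc} is at most $Cn\delta^{-1}e^{-c\beta n\delta^3}$. The constants are absolute. In particular the theorem of Collins and Male on sums holds for every $\beta>0$.

Section \ref{sec:1} collects the facts that we quote and Section \ref{sec:2} describes the method. The proofs occupy Section \ref{sec:3}, which ends with the main results, Theorem \ref{thm:main} and Corollary \ref{cor:strong}.

\subsection*{Statement}
The positivity conjecture is neither assumed nor proved here. The meaning of the random variable $Z_j$ is fixed by Corollary \ref{cor:law}, which concerns one eigenvalue at a time. We do not claim that the exponents above are optimal.

Section \ref{sec:beta} adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV}. These authors vary the size of the matrices, whereas we keep it fixed and vary $\beta$. Counting the eigenvalues of a $\beta$-ensemble by means of a random phase is an idea from \cite{KS,VV}. The recursion behind our phase is a randomized form of Laguerre's polar derivative, the classical tool for studying \eqref{eq:ffc}.

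\section{Elements of Dunkl theory in type $A$}\label{sec:1}

Throughout, $\theta=\beta/2$, and $c,C$ are positive absolute constants which may change from line to line. Operations on vectors, such as $1/x$ or $u-y$ with $u$ a scalar, act coordinatewise. The Dunkl operators and the associated weight are
\[
T_i=\partial_i+\theta\sum_{j\neq i}\frac{1-s_{ij}}{x_i-x_j},\qquad w(x)=\prod_{i<j}|x_i-x_j|^{\beta},
\]
where $s_{ij}$ exchanges $x_i$ and $x_j$. For a partition $\kappa$ with at most $n$ parts, let $C_\kappa$ be the Jack polynomial of index $1/\theta$, normalized by $\sum_{|\kappa|=d}C_\kappa(x)=(x_1+\dots+x_n)^d$. We set $[t]_\kappa=\prod_{(i,j)\in\kappa}(t+j-1-\theta(i-1))$ and
\[
J(x,v)=\sum_\kappa\frac{C_\kappa(x)C_\kappa(v)}{|\kappa|!\,C_\kappa(1^n)},
\qquad
G_s(x,v)=\sum_\kappa[-s]_\kappa\frac{C_\kappa(x)C_\kappa(v)}{|\kappa|!\,C_\kappa(1^n)}.
\]
By \emph{Dirichlet weights} of size $m$ we mean a random point $\omega$ of the simplex $\{\omega_i>0,\ \omega_1+\dots+\omega_m=1\}$ with density proportional to $\prod\omega_i^{\theta-1}$. We use the following facts. Those given without a reference can be found in \cite[Chapters 12 and 13]{Forrester}.
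\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} $C_\kappa$ has non-negative coefficients. If the last variable is set to $0$, it becomes $C_\kappa$ in $n-1$ variables when $\kappa_n=0$, and it vanishes otherwise.
\item\label{J2} $G_s(1^n,v)=\prod_j(1-v_j)^s$ and $G_{-n\theta}(x,v)=\prod_{i,j}(1-x_iv_j)^{-\theta}$.
\item\label{J3} The operator which multiplies each $C_\kappa$ by $\sum_i(\kappa_i-\theta(i-1))^k$ is the $k$th power sum of the Cherednik operators. Thus its matrix in the monomial basis is polynomial in $\theta$.
\item\label{J4} \cite{Anderson,OO} Let $x\in\RR^n$ have distinct coordinates, let $\omega$ be Dirichlet weights, and let $x^\circ\in\RR^{n-1}$ consist of the zeros of $\sum_i\omega_i/(t-x_i)$. If $\kappa_n=0$, then $C_\kappa(x)/C_\kappa(1^n)=\EE\,C_\kappa(x^\circ)/C_\kappa(1^{n-1})$.
\item\label{J5} \cite[Section 3]{BR} $C_\kappa(T)\prod_i x_i^s=(-1)^{|\kappa|}[-s]_\kappa\,C_\kappa(1/x)\prod_i x_i^s$ on $(0,\infty)^n$.
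\end{enumerate}
If $s>0$ and $b=s+2\theta(n-1)$, then $|[-s]_\kappa|\leqslant[b]_\kappa$. Hence \ref{J1} and \ref{J2} give
\begin{equation}\label{eq:growth}
|G_s(x,v)|\leqslant\prod_j(1-|v_j|)^{-b}\quad\text{whenever all } |x_i|\leqslant1 \text{ and all } |v_j|<1.
\end{equation}

Since $C_\kappa(T)J(\cdot,\lambda)=C_\kappa(\lambda)J(\cdot,\lambda)$, expanding \eqref{eq:product} in $\lambda$ shows that $\langle\mu_{x,y},f\rangle=(J(x,T)f)(y)$ for every symmetric polynomial $f$. By \ref{J5} we obtain the following identity between power series in $1/u$:
\begin{equation}\label{eq:det}
\Big\langle\mu_{x,y},\prod_i(1-z_i/u)^s\Big\rangle=\prod_i(1-y_i/u)^s\;G_s\Big(x,\frac1{u-y}\Big).
\end{equation}

Finally, let $g\geqslant0$ be a symmetric function in $C_c^\infty(\RR^n)$ with $\int gw=1$. By the Paley--Wiener theorem for the Dunkl transform \cite{deJeu}, the average
\[
\mu_{g,y}=\int\mu_{x,y}\,g(x)w(x)\,dx
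\]
is an absolutely continuous signed measure with compact support. Its image under the $j$th smallest coordinate is therefore well defined. The \emph{law of the $j$th eigenvalue} of the $\beta$-sum is the weak limit of these images when the support of $g$ shrinks to the orbit of $x$. We shall see that this limit exists and is a probability measure. For $\beta=1,2,4$ it is the law of the $j$th eigenvalue of $X+Y$.

\section{The strategy}\label{sec:2}

We compare the $\beta$-sum with its frozen limit of the same size, by regarding expectations as functions of
\[
\tau=\frac1{n\theta}\in(0,\infty).
\]

\subsection{Example: matrices of size two}
Let $x=(-a,a)$ and $y=(-b,b)$. By Gegenbauer's product formula, the eigenvalues are
\[
Z_2=-Z_1=\sqrt{a^2+b^2+2abt},
\]
where $t$ has density proportional to $(1-t^2)^{\theta-1}$ on $(-1,1)$. The roots of \eqref{eq:ffc} correspond to $t=0$. Consider $\Phi_h(\tau)=\frac12\EE\,[h(Z_1)+h(Z_2)]$. On the one hand,
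\[
\EE\,t^{2m}=\prod_{i=1}^m\frac{(2i-1)\tau}{1+(2i-1)\tau}.
\]
So, for a polynomial $h$, the function $\Phi_h$ is rational with known negative poles, and it is bounded on $(0,\infty)$. This controls the remainder in its Taylor expansion at $\tau=0$. On the other hand, $t$ concentrates at $0$ exponentially fast as $\theta\to\infty$. So, for a function $h$ which is constant near $r_1$ and near $r_2$, the expansion reduces to its constant term and the remainder.

\subsection{General size}
We establish three properties.
\begin{itemize}
\item The $j$th eigenvalue has the law of a function $Z_j$ of independent Dirichlet weights. This function does not depend on $\beta$, and it equals $r_j$ when the weights are uniform.
\item The variance of $Z_j$ is at most $\tau\log n$.
\item For a polynomial $h$, the mean $\frac1n\sum_j\EE\,h(Z_j)$ is a rational function of $\tau$, whose poles obey bounds that are independent of $n$.
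\end{itemize}
As in the example, the first and the third property determine the expected number of eigenvalues below a given level. The second one converts this into the position of each eigenvalue.

\section{The eigenvalues of a $\beta$-sum}\label{sec:3}

\subsection{A random phase}
A \emph{configuration} of size $m$ is a strictly increasing sequence $\xi=(\xi_i)_{i\in\ZZ}$ such that $\xi_{i+m}=\xi_i+\pi$. Let $\iota(\xi)$ be the largest $i$ with $\xi_i<\pi/2$. Given $\omega$ in the simplex, let $\varphi$ be the continuous function on $\RR$ defined by
\[
\cot\varphi(\zeta)=\sum_{i=1}^m\omega_i\cot(\zeta-\xi_i),\qquad\varphi(\xi_i)=i\pi.
\]
It is real analytic in all variables and non-increasing in each $\xi_i$. Moreover $\varphi'(\xi_i)=1/\omega_i$ for $1\leqslant i\leqslant m$ and, away from the configuration,
\begin{equation}\label{eq:phiprime}
\varphi'(\zeta)-1=\sin^2\varphi(\zeta)\,\Big\{\sum_i\omega_i\cot^2(\zeta-\xi_i)-\cot^2\varphi(\zeta)\Big\}.
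\end{equation}
Given $\eta\in\RR$, set $\psi(\zeta)=\varphi(\zeta)-\zeta+\eta$. If $m=1$, then $\psi$ is the constant $\eta-\xi_0$. If $m\geqslant2$, then $\psi'>0$ and $\psi(\zeta+\pi)=\psi(\zeta)+(m-1)\pi$, so that the equations
\[
\psi(\xi'_l)=l\pi\qquad(l\in\ZZ)
\]
define a configuration $\xi'$ of size $m-1$. It depends analytically on $(\xi,\eta,\omega)$, it is non-decreasing in each $\xi_i$, and $\partial_\eta\xi'_l=-1/\psi'(\xi'_l)<0$.

Suppose that $\eta=\arctan p$. We call this step \emph{regular} if the numbers $x_i=\tan\xi_i$ are finite and different from $p$, and if the \emph{pivot} $a=p-\sum_i\omega_ix_i$ is not zero.

\begin{lemma}\label{lem:step}
\begin{enumerate}[label=\rm(\alph*)]
\item In a regular step, $\psi(\pi/2)/\pi$ is not an integer. Its integer part is $\iota(\xi)$ if $a>0$, and $\iota(\xi)-1$ if $a<0$. For $m\geqslant2$ this integer part is $\iota(\xi')$.
\item In a regular step, the numbers $x'_l=\tan\xi'_l$ are finite and
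\begin{equation}\label{eq:polar}
\sum_{i=1}^m\omega_i\frac{p-x_i}{t-x_i}=a\,\frac{\prod_{l=1}^{m-1}(t-x'_l)}{\prod_{i=1}^m(t-x_i)}.
\end{equation}
Consequently
\begin{equation}\label{eq:mahler}
|a|\prod_l|x'_l+\rmi|\leqslant|p+\rmi|\prod_i|x_i+\rmi|.
\end{equation}
\item Let $v$ be a linear combination of $1$, $\cos2\zeta$ and $\sin2\zeta$. If $\eta$ and all $\xi_i$ are moved by the flow of $v(\zeta)\partial_\zeta$, then each $\xi'_l$ is moved by the same flow.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\arccot$ taking values in $(0,\pi)$, we have
\[
\psi(\pi/2)=\iota(\xi)\pi+\arccot\Big(\sum_i\omega_ix_i\Big)-\arccot p,
\]
which gives (a). Next, the addition formulas yield
\begin{equation}\label{eq:sinpsi}
\sin\psi(\zeta)=\sin\varphi(\zeta)\sum_i\omega_i\frac{\sin(\eta-\xi_i)}{\sin(\zeta-\xi_i)}.
\end{equation}
For $t=\tan\zeta$, this sum is $\cos\eta/\cos\zeta$ times the left hand side of \eqref{eq:polar}. In a regular step $\sin\psi$ vanishes neither at $\pi/2$ nor at any $\xi_i$. Hence the $x'_l$ are $m-1$ distinct zeros of that left hand side, and \eqref{eq:polar} follows by looking at $t\to\infty$. To get \eqref{eq:mahler}, take $t=-\rmi$ and use $|p-x_i|\leqslant|p+\rmi|\,|x_i+\rmi|$.

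The flows in (c) describe the action of one-parameter subgroups of $SL_2(\RR)$ on directions in the plane. As $\sin(\eta-\xi_i)$ is the determinant of two unit vectors, such a flow multiplies all the quotients in \eqref{eq:sinpsi} by the same factor. If $\eta$ is not a point of $\xi$, the set $\{\xi'_l\}$ is thus carried by the flow. The labels are preserved by continuity, which also settles the remaining values of $\eta$.
\end{proof}

Now let $x_1<\dots<x_n$ and $p\in\RR^n$. Let $\omega^{(1)},\dots,\omega^{(n)}$ be independent Dirichlet weights of sizes $1,\dots,n$. Start from the configuration $\xi^{(n)}$ with $\xi^{(n)}_i=\arctan x_i$ for $1\leqslant i\leqslant n$. For $m=n,\dots,2$, pass from $\xi^{(m)}$ to $\xi^{(m-1)}$ by the above step, with $\omega^{(m)}$ and $\eta_m=\arctan p_m$. In the last step $\psi$ is the constant
\[
\Theta(x,p)=\eta_1-\xi^{(1)}_0 .
\]
This phase is analytic, non-increasing in each $x_i$ and non-decreasing in each $p_m$, and $\partial_{p_1}\Theta>0$.

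We call $p$ \emph{generic} if $p_m\neq x_i$ for all $m$ and $i$. In this case all steps are almost surely regular. Indeed, by \eqref{eq:polar}, each of the events $a=0$ and $p_m\in\{x'_l\}$ requires a non-zero linear form in $\omega$ to vanish, and we can iterate. Denote the pivots by $a_n,\dots,a_1$. Since $\iota(\xi^{(n)})=n$, Lemma \ref{lem:step}(a) shows that, when all steps are regular,
\begin{equation}\label{eq:count}
\Theta(x,p)>j\pi\quad\Longleftrightarrow\quad\text{at least $j$ pivots are positive}.
\end{equation}
If all $p_m$ exceed $x_n$, then by \eqref{eq:polar} the new points interlace the old ones at each step, and all pivots are positive. Likewise all pivots are negative if all $p_m$ are less than $x_1$. Hence, for $y\in\RR^n$ and $1\leqslant j\leqslant n$, there is a unique real number $Z_j=Z_j(x,y)$ such that
\[
\Theta(x,Z_j-y)=j\pi,
\]
and
\[
x_1+\min_m y_m\leqslant Z_1<\dots<Z_n\leqslant x_n+\max_m y_m .
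\]
The function $Z_j$ is analytic in $x$, $y$ and the weights, and
\begin{equation}\label{eq:overlap}
\frac{\partial Z_j}{\partial y_m}=\frac{\partial_{p_m}\Theta}{\sum_i\partial_{p_i}\Theta}\geqslant0,\qquad\sum_m\frac{\partial Z_j}{\partial y_m}=1.
\end{equation}
It is non-decreasing in each $x_i$, and Lemma \ref{lem:step}(c) with $v=\cos^2\zeta$ gives $Z_j(x+t,y)=Z_j(x,y)+t$. So $Z_j$ is $1$-Lipschitz in $x$ for the supremum norm. We extend it to all $x\in\RR^n$ by continuity and symmetry.

\subsection{The law of $Z_j$}
Fix $s>0$. Let $\HH$ be the open upper half plane. On its closure, powers are taken with argument in $[0,\pi]$. Let $\mathcal D$ be the open set of pairs $(x,p)$ of $n$-tuples in the Riemann sphere such that some circle strictly separates the $x_i$ from the $p_j$.

\begin{lemma}\label{lem:mobius}
There is a holomorphic function $R$ on $\mathcal D$, invariant under all M\"obius maps, such that
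\[
R(x,p)=G_s(x,1/p)\prod_i(1-x_i/p_i)^{-s}\quad\text{whenever }\max_i|x_i|<\min_j|p_j|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:growth} and homogeneity, the right hand side is holomorphic and invariant under dilations. As $J(x+t,\lambda)=e^{t\sum\lambda_i}J(x,\lambda)$, we have $\mu_{x+t,y-t}=\mu_{x,y}$. By \eqref{eq:det} and analytic continuation, $R$ is thus annihilated by $\sum\partial_{x_i}+\sum\partial_{p_i}$. Since $R(1/p,1/x)=R(x,p)$, it is also annihilated by $\sum x_i^2\partial_{x_i}+\sum p_i^2\partial_{p_i}$. Therefore, for $(x,p)\in\mathcal D$, the function $\gamma\mapsto R(\gamma x,\gamma p)$ is locally constant on
\[
\big\{\gamma\in SL_2(\CC):|\gamma x_i|<1<|\gamma p_j|\text{ for all }i,j\big\}.
\]
It remains to see that this set is connected. Its definition says that the pull-back by $\gamma$ of the form $|z_1|^2-|z_2|^2$ is negative on the lines $x_i$ and positive on the lines $p_j$. The Hermitian forms with these signs make up a convex cone of indefinite forms, so those of determinant $-1$ form a connected set. Finally $SL_2(\CC)$ is a bundle over the forms of determinant $-1$, with connected fiber $SU(1,1)$.
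\end{proof}

Observe that $\RR^n\times\HH^n\subset\mathcal D$. On this set we define
\[
F(x,p)=R(x,p)\prod_i(p_i-x_i)^s .
\]
When all $|p_i|$ are large, $F(x,p)=G_s(x,1/p)\prod_ip_i^s$. In particular $F$ is symmetric in $x$.

\begin{lemma}\label{lem:boundary}
Let $x_1<\dots<x_n$.
\begin{enumerate}[label=\rm(\alph*)]
\item $F(x,\cdot)$ extends continuously to the points $p=(p',p_n)$ with $p'\in\HH^{n-1}$ and $p_n\in\RR\smallsetminus\{x_1,\dots,x_n\}$. There
\[
F(x,p)=\EE\big[a^sF(x',p')\big],
\]
where $a$ and $x'$ are given by \eqref{eq:polar} with $p_n$ in place of $p$.
\item $|F(x,p)|\leqslant\prod_i|x_i+\rmi|^s\,|p_i+\rmi|^s$ for all $p\in\HH^n$.
\item $F(x,\cdot)$ extends continuously to every generic $p\in\RR^n$, with value $\EE\prod_ma_m^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ we have $F=(p-x)^s$ and everything is clear, with the convention $F=1$ for $n=0$. We proceed by induction.

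(a) If $\tilde x\in\RR^n$ and $\tilde p\in\HH^{n-1}$, then $(\tilde x,(\tilde p,\infty))\in\mathcal D$, as one sees from a large disc centered far below the real axis. For $\tilde x$ with distinct coordinates,
\begin{equation}\label{eq:corner}
R\big(\tilde x,(\tilde p,\infty)\big)\prod_{i<n}(\tilde p_i-\tilde x_i)^s=\EE\,F(\tilde x^\circ,\tilde p).
\end{equation}
This follows from \ref{J1} and \ref{J4} when all $|\tilde p_i|$ are large, and then on $\HH^{n-1}$ by analytic continuation.

By translation we may assume that $p_n=0$. Let $\gamma t=-1/t$. Then $(\gamma x,\gamma p)$ is of the above type. Hence $(x,p)\in\mathcal D$, which gives the continuous extension. Moreover $(\gamma x)^\circ=\gamma x'$ almost surely, by \eqref{eq:polar}. For $q\in\HH$ and real $t\neq0$, a comparison of arguments shows that
\[
(\gamma q-\gamma t)^s=\frac{(q-t)^s(\gamma q)^s}{(-t)^s}.
\]
We insert this in both sides of \eqref{eq:corner}, with $\tilde x=\gamma x$ and $\tilde p=\gamma p'$. The invariance of $R$ then gives
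\[
F(x,p)=\EE\bigg[\frac{\prod_i(-x_i)^s}{\prod_l(-x'_l)^s}\,F(x',p')\bigg].
\]
By \eqref{eq:polar} at $t=0$, we have $\prod_i(-x_i)=a\prod_l(-x'_l)$. Since $\gamma x'$ interlaces $\gamma x$, the number of positive $x_i$ exceeds the number of positive $x'_l$ by $0$ or $1$. So the quotient is $a^s$.

(b) Apply the M\"obius map $t\mapsto\hat t=(t+\rmi)/(t-\rmi)$ and set $v_j=1/\hat p_j$, so that $|\hat x_i|=1$ and $|v_j|<1$. Lemma \ref{lem:mobius} gives
\[
|F(x,p)|=2^{-ns}\,|G_s(\hat x,v)|\prod_i|x_i+\rmi|^s\,|p_i+\rmi|^s .
\]
Fix $v_1,\dots,v_{n-1}$ and consider $f(v_n)=\log^+\big(2^{-ns}|G_s(\hat x,v)|\big)$ on the unit disc. By (a), \eqref{eq:mahler} and the induction hypothesis, $f$ tends to $0$ at every point of the unit circle outside a finite set $E$. Extended by zero, $f$ is thus subharmonic on $\CC\smallsetminus E$. Averaging over the disc of radius $\frac12\dist(v_n,E)$ about $v_n$ and using \eqref{eq:growth}, we get $f(v_n)=O(1+|\log\dist(v_n,E)|)$. Hence, for every $\varepsilon>0$, the maximum principle applies to
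\[
f(v_n)-\varepsilon\sum_{e\in E}\operatorname{Re}\,(1-\bar ev_n)^{-1/2}
\]
and shows that this function is non-positive. Therefore $f=0$.

(c) Let $p\in\RR^n$ be generic and set $\Psi(p)=\EE\prod_ma_m^s$. Let $\varepsilon_n,\dots,\varepsilon_1$ decrease to $0$ one after the other. By (a), used repeatedly, $F(x,p+\rmi\varepsilon)$ tends to $\Psi(p)$; dominated convergence is justified by (b) and \eqref{eq:mahler}. The function $F(x,p)\prod_j(p_j+\rmi)^{-s}$ is bounded and holomorphic on $\HH^n$, so it is the Poisson integral of these iterated limits. Finally $\Psi$ is continuous at generic points, because almost surely the pivots are continuous and non-zero there, and their product is locally bounded by \eqref{eq:mahler}. At such points the Poisson integral tends to its boundary value.
\end{proof}

\begin{corollary}\label{cor:law}
The image of $\mu_{g,y}$ under the $j$th smallest coordinate is the law of $Z_j(x,y)$, where $x$ has density $gw$ and is independent of the weights. Consequently, for all $x,y\in\RR^n$, the law of the $j$th eigenvalue of the $\beta$-sum exists and is the law of $Z_j(x,y)$. It is symmetric in $y$, and
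\begin{equation}\label{eq:linear}
\Big\langle\mu_{x,y},\sum_ih(z_i)\Big\rangle=\sum_j\EE\,h(Z_j)\quad\text{for every polynomial }h.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:det}, the identity
\[
\int\prod_i(u-z_i)^s\,d\mu_{g,y}(z)=\int F(x,u-y)\,g(x)w(x)\,dx
\]
holds for large $u\in\HH$, hence on $\HH$. Let $u$ tend to a real point. Since $u-y$ is generic for almost every $x$, Lemma \ref{lem:boundary} yields
\[
\int e^{\rmi\pi sN}D^s\,d\mu_{g,y}=\EE\big[e^{\rmi\pi sN'}D'^{\,s}\big].
\]
Here $N$ is the number of $z_i>u$ and $D=\prod|u-z_i|$, while $N'$ is the number of negative pivots and $D'=\prod|a_m|$. Both $D$ and $D'$ are bounded and almost everywhere positive. Replacing $s$ by $s+2l$, with $l=0,1,2,\dots$, does not change the exponentials. By the Weierstrass theorem we may therefore insert any continuous function of $D$, respectively $D'$, on the two sides. Dominated convergence gives
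\[
\int e^{\rmi\pi sN}d\mu_{g,y}=\EE\,e^{\rmi\pi sN'}\quad\text{for all }s>0.
\]
So $N$ and $N'$ have the same distribution. By \eqref{eq:count}, $n-N'\geqslant j$ almost surely means $Z_j<u$. This proves the first claim, and the others follow from the continuity of $Z_j$ in $x$.
\end{proof}

The function $Z_j$ is continuous in the weights and does not depend on $\beta$. As $\beta\to\infty$ with $n$ fixed, each $\omega^{(m)}$ concentrates exponentially fast at $(\frac1m,\dots,\frac1m)$. The left hand side of \eqref{eq:linear} tends to $\sum_jh(r_j)$, by \cite[Theorem 1.2]{GM}. Hence $Z_j=r_j$ for uniform weights and, for fixed $x$, $y$ and $\delta>0$,
\begin{equation}\label{eq:freeze}
\PP\big(|Z_j-r_j|>\delta\big)=O(\tau^k)\quad\text{as }\tau\to0,\text{ for every }k.
\end{equation}
No uniformity in $n$ is needed in \eqref{eq:freeze}.

\subsection{Concentration}
From now on $n\geqslant2$ and $x,y\in[-\frac12,\frac12]^n$, so that all $Z_j$ and $r_j$ lie in $[-1,1]$. For functions on the simplex, set
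\[
\Gamma(f_1,f_2)=\sum_i\omega_i\,\partial_if_1\,\partial_if_2-\Big(\sum_i\omega_i\partial_if_1\Big)\Big(\sum_i\omega_i\partial_if_2\Big),\qquad\Gamma(f)=\Gamma(f,f).
\]
Dirichlet weights of size $m$ satisfy the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var f\leqslant\frac1{m\theta}\,\EE\,\Gamma(f),
\end{equation}
since the associated Wright--Fisher operator has the eigenvalues $d(d-1+m\theta)$, $d\geqslant0$, on polynomials (see \cite{Stannat}). By approximation, \eqref{eq:poincare} holds for every $C^1$ function with bounded $\Gamma(f)$, such a function being Lipschitz in $\sqrt\omega$.

\begin{lemma}\label{lem:conc}
Let $\sigma^2=\frac{\log n}{n\theta}$. Then $\Var f(Z_j)\leqslant\sigma^2\,\EE f'(Z_j)^2$ for all $f\in C^1(\RR)$, and
\[
\PP\big(\pm(Z_j-\EE Z_j)\geqslant t\big)\leqslant3e^{-t/\sigma}\quad\text{for all }t\geqslant0.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $x_1<\dots<x_n$. We claim that, in a single step,
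\begin{equation}\label{eq:gamma}
\Gamma(\xi'_k,\xi'_l)=\delta_{kl}\,\sin^2(\xi'_l-\eta)\,|\partial_\eta\xi'_l|\qquad(1\leqslant k,l<m).
\end{equation}
It is enough to check this when $\eta$ is not a point of $\xi$. We have $\varphi(\xi'_l)\equiv\xi'_l-\eta\pmod\pi$ and
\[
\frac{\partial\xi'_l}{\partial\omega_i}=\frac{\sin^2\varphi(\xi'_l)}{\psi'(\xi'_l)}\cot(\xi'_l-\xi_i).
\]
For $k=l$ the claim follows from \eqref{eq:phiprime}. For $k\neq l$, use
\[
\cot(\xi'_k-\zeta)\cot(\xi'_l-\zeta)=\cot(\xi'_l-\xi'_k)\big\{\cot(\xi'_k-\zeta)-\cot(\xi'_l-\zeta)\big\}-1.
\]
Averaging the right hand side over $\zeta=\xi_i$ with weights $\omega_i$ gives its value at $\zeta=\eta$. So the average of the product is the product of the averages, and \eqref{eq:gamma} is proved.

Next, let $m\geqslant2$ and write $\Gamma_m$ for $\Gamma$ in the variable $\omega^{(m)}$. We regard $\Theta$ as a function of $\xi'=\xi^{(m-1)}$ and of $\eta_1,\dots,\eta_{m-1}$. Set
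\[
b_l=-\partial\Theta/\partial\xi'_l\geqslant0,\qquad v(\zeta)=\sin^2(\zeta-\eta_m).
\]
The condition $\Theta=j\pi$ reads $\eta_1=\xi^{(1)}_j$. By Lemma \ref{lem:step}(c), it is preserved by the flow of $v$. Hence, where it holds,
\[
\sum_lb_l\,v(\xi'_l)=\sum_{i<m}v(\eta_i)\,\partial_{\eta_i}\Theta .
\]
Also $\sum_lb_l|\partial_{\eta_m}\xi'_l|=\partial_{\eta_m}\Theta$. All terms being non-negative, \eqref{eq:gamma} gives
\begin{align*}
\Gamma_m(\Theta)=\sum_lb_l^2\,v(\xi'_l)\,|\partial_{\eta_m}\xi'_l|
&\leqslant\sum_{i<m}\sin^2(\eta_i-\eta_m)\,\partial_{\eta_i}\Theta\,\partial_{\eta_m}\Theta\\
&=\sum_{i<m}(p_i-p_m)^2\,\partial_{p_i}\Theta\,\partial_{p_m}\Theta .
\end{align*}
We take $p=Z_j-y$, so that $|p_i-p_m|\leqslant1$, and divide by $(\sum_i\partial_{p_i}\Theta)^2$. By \eqref{eq:overlap} we get $\Gamma_m(Z_j)\leqslant\partial Z_j/\partial y_m$. The tensorization of \eqref{eq:poincare} now yields
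\[
\Var f(Z_j)\leqslant\sum_{m=2}^n\frac1{m\theta}\,\frac{\partial H}{\partial y_m}(y),\qquad\text{where}\quad H(y)=\EE\int_0^{Z_j}f'(t)^2\,dt .
\]
By Corollary \ref{cor:law}, both $H$ and the left hand side are symmetric in $y$. Averaging over the permutations of $y$ replaces each derivative by $\frac1n\sum_m\partial H/\partial y_m=\frac1n\EE f'(Z_j)^2$. As $\sum_{m=2}^n\frac1m\leqslant\log n$, the first assertion follows. According to \cite[Section 4]{BL}, it implies $\EE\,e^{\pm(Z_j-\EE Z_j)/\sigma}\leqslant3$, whence the second one.
\end{proof}

\subsection{Dependence on $\beta$}\label{sec:beta}
We fix $n$, $x$ and $y$. For $h$ continuous on $[-1,1]$, let
\[
\Phi_h(\tau)=\frac1n\sum_j\EE\,h(Z_j),\qquad\text{where}\quad\theta=\frac1{n\tau}.
\]

\begin{lemma}\label{lem:rational}
If $h$ is a polynomial of degree at most $l$, then $\Phi_h$ is a rational function with denominator $\prod(1+b_{ij}\tau)$, where
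\[
b_{ij}=\frac{n(j-1)}{n-i+1}\qquad(1\leqslant i\leqslant n,\ j\geqslant2,\ ij\leqslant l).
\]
Moreover $b_{ij}\leqslant l$ and $\sum\sqrt{b_{ij}}\leqslant6\,l^{3/2}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of boxes $(i,j)$ with $i\leqslant n$ and $ij\leqslant l$, and let
\[
Q=\prod_{(i,j)\in S}\big(n\theta+j-1-\theta(i-1)\big).
\]
Fix $d\leqslant l$. Every $\kappa$ with $|\kappa|=d$ is contained in $S$, and $Q/[n\theta]_\kappa$ is the same product over $S\smallsetminus\kappa$. By Newton's formulas, $Q\,[-s]_\kappa/[n\theta]_\kappa$ is therefore a fixed polynomial in $s$, $\theta$ and the sums
\[
\sum_{(i,j)\in\kappa}\big(j-1-\theta(i-1)\big)^k=\sum_{i=1}^n\Big\{B_k\big(\kappa_i-\theta(i-1)\big)-B_k\big(-\theta(i-1)\big)\Big\},
\]
where $B_k$ is a polynomial with $B_k(t+1)-B_k(t)=t^k$. By \ref{J3}, the operator which multiplies each $C_\kappa$ of degree $d$ by $Q\,[-s]_\kappa/[n\theta]_\kappa$ has a matrix which is polynomial in $s$ and $\theta$.

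We apply this operator, in the variable $x$, to the part of degree $d$ of $G_{-n\theta}(x,v)$, which is polynomial in $\theta$ by \ref{J2}. The result is $Q$ times the part of degree $d$ of $G_s(x,v)$, which is thus polynomial in $s$ and $\theta$. Now take the coefficient of $s\,u^{-d}$ in \eqref{eq:det} and use \eqref{eq:linear}. We find that $Q\sum_j\EE Z_j^d$ is a polynomial in $\theta$. The non-zero roots of $Q$ correspond to $\tau=-1/b_{ij}$. There is no pole at $\tau=0$, nor at infinity, because $\Phi_h$ is bounded on $(0,\infty)$.

Finally $b_{ij}\leqslant l$ because $i(n-i+1)\geqslant n$. Since $\frac n{i(n-i+1)}\leqslant\frac1i+\frac1{n-i+1}$, the rearrangement inequality gives
\[
\sum\sqrt{b_{ij}}\leqslant l^{3/2}\sum_{i=1}^n\frac1i\Big(\frac1{\sqrt i}+\frac1{\sqrt{n-i+1}}\Big)\leqslant2\,l^{3/2}\sum_{i\geqslant1}i^{-3/2}\leqslant6\,l^{3/2}.\qedhere
\]
\end{proof}

For a polynomial $h$, we denote by $\nu_q(h)$ the coefficient of $\tau^q$ in the Taylor series of $\Phi_h$ at $0$.

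\begin{lemma}\label{lem:taylor}
Let $k,l\geqslant1$, and let $h$ be a polynomial of degree at most $l$ with $|h|\leqslant1$ on $[-1,1]$. Set $1/\rho=4l+324\,l^3/k^2$. Then $|\nu_q(h)|\leqslant e^k\rho^{-q}$ for all $q$, and
\[
\Big|\Phi_h(\tau)-\sum_{q<k}\nu_q(h)\tau^q\Big|\leqslant3\Big(\frac{2e\tau}\rho\Big)^k\quad\text{for all }\tau>0.
\]
\end{lemma}

\begin{proof}
The rational function
\[
t\longmapsto\Phi_h(t^2)\prod\frac{1+\rmi t\sqrt{b_{ij}}}{1-\rmi t\sqrt{b_{ij}}}
\]
has no pole in $\HH$ and is bounded by $1$ on $\RR$, hence on $\HH$. As $\rho b_{ij}\leqslant\frac14$, we deduce for complex $|\tau|\leqslant\rho$ that
\[
|\Phi_h(\tau)|\leqslant\prod\frac{1+\sqrt{\rho b_{ij}}}{1-\sqrt{\rho b_{ij}}}\leqslant\exp\Big(3\sum\sqrt{\rho b_{ij}}\Big)\leqslant\exp\big(18\sqrt{\rho l^3}\big)\leqslant e^k .
\]
Cauchy's inequalities give the bound on $\nu_q(h)$. If $\tau\leqslant\rho/2$, the remainder is at most $2e^k(\tau/\rho)^k$. Otherwise it is at most
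\[
1+e^k\sum_{q<k}2^{-q}(2\tau/\rho)^q\leqslant3e^k(2\tau/\rho)^k.\qedhere
\]
\end{proof}

We can now compare the counting functions
\[
\mathcal N(u)=\sum_j\PP(Z_j\leqslant u)\qquad\text{and}\qquad\mathcal N_\infty(u)=\#\{j:r_j\leqslant u\}.
\]

\begin{corollary}\label{cor:count}
There is an absolute constant $C_0$ such that, for all $u\in\RR$ and $0<\delta\leqslant1$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\mathcal N_\infty(u-2\delta)-\dfrac{C_0}{\theta\delta^3}\leqslant\mathcal N(u)\leqslant\mathcal N_\infty(u+2\delta)+\dfrac{C_0}{\theta\delta^3}$;
\item if $|r_j-u|\geqslant3\delta$ for all $j$, then $|\mathcal N(u)-\mathcal N_\infty(u)|\leqslant3n\,e^{-c\theta n\delta^3}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $k\geqslant1$, $K=3k+1$ and $L=K/\delta$. Let $U$ be the sum of $K$ independent random variables, uniform on $[-1/L,1/L]$. Given $u_0\in\RR$, define $h$ on $[-1,1]$ by
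\[
h(\cos\alpha)=\PP\big(\cos(\alpha+U)\leqslant u_0\big).
\]
Then $0\leqslant h\leqslant1$. Moreover $h(t)=1$ for $t\leqslant u_0-\delta$, and $h(t)=0$ for $t>u_0+\delta$. Expand $h=\sum_l\gamma_lh_l$ in the Chebyshev polynomials $h_l(\cos\alpha)=\cos l\alpha$. Since $h(\cos\alpha)$ is the convolution of the indicator function of an arc with the law of $U$,
\[
|\gamma_l|\leqslant\frac1l\min\{1,(L/l)^K\}\qquad(l\geqslant1).
\]
By Lemma \ref{lem:taylor}, the series $\nu_q(h)=\sum_l\gamma_l\nu_q(h_l)$ converges for $q<k$. Notice that
\[
l+l^3/k^2\leqslant Ck\delta^{-3}\max\{l/L,(l/L)^3\}.
\]
Summing the remainders, we obtain for all $\tau>0$
\begin{equation}\label{eq:expansion}
\Big|\Phi_h(\tau)-\sum_{q<k}\nu_q(h)\tau^q\Big|
\leqslant\Big(\frac{Ck\tau}{\delta^3}\Big)^k\Big\{\sum_{1\leqslant l\leqslant L}\frac1L+\sum_{l>L}\frac L{l^2}\Big\}
\leqslant\Big(\frac{C_0k\tau}{\delta^3}\Big)^k .
\end{equation}
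Letting $\tau\to0$ and using \eqref{eq:freeze}, we see that $\nu_0(h)=\frac1n\sum_jh(r_j)$. Observe that $\mathcal N(u)$ lies between the values of $n\Phi_h(\tau)$ for $u_0=u-\delta$ and for $u_0=u+\delta$. So (a) follows by taking $k=1$.

In case (b), both functions $h$ are constant near every $r_j$, and $n\nu_0(h)=\mathcal N_\infty(u)$. By \eqref{eq:freeze}, $\Phi_h(\tau)=\nu_0(h)+O(\tau^k)$ as $\tau\to0$. In view of \eqref{eq:expansion}, this forces $\nu_q(h)=0$ for $1\leqslant q<k$. Hence
\[
|\mathcal N(u)-\mathcal N_\infty(u)|\leqslant n\,(C_0k\tau\delta^{-3})^k\quad\text{for all }k\geqslant1\text{ and }\tau>0.
\]
The choice $k=\lfloor\delta^3/(eC_0\tau)\rfloor$ gives the bound $ne^{-k}$, which holds trivially if $k=0$.
\end{proof}

\subsection{Rigidity and strong convergence}
Putting the last two subsections together, we reach our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $\beta>0$, $n\geqslant2$ and $x,y\in[-\frac12,\frac12]^n$. Let $Z_j$ have the law of the $j$th eigenvalue of the $\beta$-sum of $x$ and $y$, and let $r_1\leqslant\dots\leqslant r_n$ be the roots of \eqref{eq:ffc}.
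\begin{enumerate}[label=\rm(\alph*)]
\item For all $0<\delta\leqslant1$,
\[
\sum_{j=1}^n\PP\Big(\dist\big(Z_j,\{r_1,\dots,r_n\}\big)>\delta\Big)\leqslant\frac{Cn}\delta\,e^{-c\beta n\delta^3}.
\]
\item Set $\varepsilon_0=\beta^{-1/3}(\log n/n)^{1/12}$. For every $j$ we have $\EE|Z_j-r_j|\leqslant C\varepsilon_0$ and
\[
\PP\big(|Z_j-r_j|\geqslant C\varepsilon_0+t\big)\leqslant6\exp\bigg(-t\sqrt{\frac{\beta n}{2\log n}}\,\bigg)\quad\text{for all }t\geqslant0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The real points at distance more than $\delta$ from all roots form two half lines and at most $1/\delta$ bounded intervals. On the closure of each of them $\mathcal N_\infty$ is constant. We apply Corollary \ref{cor:count}(b), with $\delta/3$, at their finite endpoints.

(b) Let $\varepsilon=A\theta^{-1/3}(\log n/n)^{1/12}$, where $A$ is a large absolute constant. We claim that
\begin{equation}\label{eq:mean}
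|\EE Z_j-r_j|\leqslant4\varepsilon .
\end{equation}
We may assume that $\varepsilon\leqslant1$, since otherwise \eqref{eq:mean} and (b) are trivial. With $\sigma$ as in Lemma \ref{lem:conc}, we have
\begin{equation}\label{eq:sizes}
\theta n\varepsilon^3\geqslant A^3\log n,\qquad\theta^4n\varepsilon^{12}=A^{12}\log n,\qquad
\frac{\varepsilon^2}{\sigma^2}\geqslant A^3\Big(\frac n{\log n}\Big)^{3/4}\geqslant cA^3\log^2n .
\end{equation}
Suppose that $\EE Z_j>r_j+4\varepsilon$. The same inequality then holds for $\EE Z_i$ with $i\geqslant j$. By Lemma \ref{lem:conc} and \eqref{eq:sizes},
\begin{equation}\label{eq:few}
\mathcal N(u)\leqslant j-1+3ne^{-\varepsilon/\sigma}<j-\tfrac12\quad\text{for all }u\leqslant r_j+3\varepsilon .
\end{equation}
Let $M=C_0/(\theta\varepsilon^3)$ and $I=(r_j,r_j+\varepsilon)$.

\smallskip\noindent
$\bullet$ \underline{Assume that $I$ contains at least $M$ roots}, counted with multiplicity. Then Corollary \ref{cor:count}(a) gives
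\[
\mathcal N(r_j+3\varepsilon)\geqslant\mathcal N_\infty(r_j+\varepsilon)-M\geqslant j,
\]
which contradicts \eqref{eq:few}.

\smallskip\noindent
$\bullet$ \underline{Assume that $I$ contains fewer than $M$ roots}. Then it contains an open interval without roots, of length
\[
\frac\varepsilon{M+1}\geqslant c\min\{\varepsilon,\theta\varepsilon^4\}.
\]
At its midpoint $u$ we have $\mathcal N_\infty(u)\geqslant j$. Corollary \ref{cor:count}(b) and \eqref{eq:sizes} give
\[
\mathcal N(u)\geqslant j-3n\exp\big(-c\min\{\theta n\varepsilon^3,\theta^4n\varepsilon^{12}\}\big)\geqslant j-\tfrac12,
\]
which again contradicts \eqref{eq:few}.

\smallskip
The inequality $\EE Z_j<r_j-4\varepsilon$ is excluded in the same way. It would give $\mathcal N(u)>j-\frac12$ for $u\geqslant r_j-3\varepsilon$, and one uses the interval $(r_j-\varepsilon,r_j)$ with the upper bounds in Corollary \ref{cor:count}. This proves \eqref{eq:mean}. As $\sigma\leqslant\varepsilon$, both assertions in (b) now follow from Lemma \ref{lem:conc}.
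\end{proof}

\begin{corollary}\label{cor:strong}
Let $\mu$ and $\nu$ be compactly supported probability measures on $\RR$. Assume that the empirical measures of $x^{(n)},y^{(n)}\in\RR^n$ tend weakly to $\mu$ and $\nu$, and that
\[
\max_i\dist\big(x^{(n)}_i,\operatorname{supp}\mu\big)\to0,\qquad\max_i\dist\big(y^{(n)}_i,\operatorname{supp}\nu\big)\to0.
\]
Let $\Sigma$ be the support of $\mu\boxplus\nu$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\beta n/\log n\to\infty$, in particular if $\beta>0$ is fixed, then $\sum_j\PP(Z_j\notin V)\to0$ for every open set $V\supset\Sigma$.
\item If $\beta>0$ is fixed, then $Z_1\to\min\Sigma$ and $Z_n\to\max\Sigma$ in probability.
\end{enumerate}
\end{corollary}

\begin{proof}
After a dilation, the spectra lie in $[-\frac12,\frac12]$. Consider first $\beta=2$. By Theorem \ref{thm:main}(b) and a union bound, the largest distance between the $j$th eigenvalue of $X+Y$ and $r_j$ tends to $0$ in probability. By \cite{CM}, the spectrum of $X+Y$ tends almost surely to $\Sigma$ in the Hausdorff distance. Hence so does the deterministic set $\{r_1,\dots,r_n\}$. Since this set does not depend on $\beta$, the two claims follow from Theorem \ref{thm:main}.
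\end{proof}

\begin{remark}
Theorem \ref{thm:main} assumes no regularity of the spectra. For any bounded sequences $x^{(n)}$, $y^{(n)}$ and any indices $j_n$, it shows that if $Z_{j_n}$ converges in probability to a constant for one value of $\beta$, then it converges to the same constant for every $\beta>0$. Thus the limiting positions of the outliers of spiked models, found for $\beta=2$ in \cite{BBCF}, are the same for all $\beta$.
\end{remark}

\end{document}
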